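\documentclass[prl,amsmath,amssymb]{revtex4}

\begin{document}

\title{Resonant Nucleation without a Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quench can leave a scalar field oscillating about its false vacuum. Simulations indicate that the
Arrhenius decay rate $\exp[-E_b/T]$ then gives way to a power law $[E_b/T]^{-B}$, provided the oscillation
is large and the critical bubble is small. We prove that, as $T\to0$, the Arrhenius law fails without
either condition. For every asymmetric quartic double well in two or three spatial dimensions, and every
nonzero oscillation amplitude below the barrier, the energy needed to nucleate a bubble within a time $t$
is at most $\exp[-t^{1/b}]$ for some constant $b$. At low temperature, bubbles of true vacuum far larger
than the critical size appear with probability at least $[E_b/T]^{-B}$, where $B$ and the waiting time
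grow at most as a power of $\ln(1/T)$. The quench need not be fast.
\end{abstract}

\maketitle

\noindent
{\bf Introduction.}
Metastable phases, from supercooled liquids to the early universe, decay through bubbles of the stable
phase. The theory of Homogeneous Nucleation (HN) \cite{langer,coleman,linde} describes a system in
equilibrium about its false vacuum. The energy $E_b$ of the critical bubble must then come from a thermal
fluctuation, and the rate per unit volume obeys the Arrhenius law $\Gamma_{\rm HN}\sim\exp[-E_b/T]$.
In a thermal state, real-time effects can only lower the statistical rate \cite{gould}.

A quench changes the problem by setting the field in coherent oscillation. In simulations in $d=2$
spatial dimensions, Gleiser and Howell \cite{GH} found a power law, $\Gamma_{\rm RN}\sim[E_b/T]^{-B}$,
which they named Resonant Nucleation (RN) and attributed to oscillons. Gleiser, Rogers and Thorarinson
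\cite{GRT} refined the fit to $B\simeq2.46$ and obtained $B\simeq1.33$ in $d=3$. Both works confine RN to
a window, outside which HN is expected to return. The oscillation must be large and, according to
ref.~\cite{GRT}, the critical radius must be below about two oscillon radii. Later studies found decay
triggered by oscillon collisions \cite{campos} and by collapsing boson stars \cite{stars}. Analytic work
on an oscillating false vacuum \cite{KVK,darme,janssen} gives corrections to the tunneling exponent, and
the latest result \cite{janssen} applies until parametric resonance destroys the oscillating state. We know
of no derivation of a non-Arrhenius law for an oscillation below the barrier.

Here we give one, and it holds for all amplitudes and all asymmetries. We show that
\begin{equation}
\Gamma_{\rm RN}\ge\left[E_b/T\right]^{-B},\qquad B=O\!\left(\ln^{b-1}(1/T)\right),
\label{law}
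\end{equation}
with $b$ a constant. This is weaker than a power law with fixed $B$, but it exceeds
$\exp[-(E_b/T)^\delta]$ for every $\delta>0$. The oscillation stores an unlimited amount of energy, and
a very small fluctuation is enough to concentrate it. We first construct a planar flow that compresses
the oscillation until it almost reaches the top of the barrier. We then carry this flow across the
barrier. It solves the field equation only up to a tiny error, which parametric resonance could amplify.
The last step uses a transverse direction to show that an equally tiny change of the initial data
prevents this.

\medskip
\noindent
{\bf The Model.}
We study a classical real scalar field in $d=2$ or $3$,
\begin{equation}
{\cal N}[\phi]\equiv\ddot\phi-\nabla^2\phi+V'(\phi)=0,
\label{eom}
\end{equation}
where $V$ is any asymmetric quartic double well. This includes the Hartree potentials of
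refs.~\cite{GH,GRT} at fixed $\langle\phi^2\rangle$. By a shift and a rescaling we put the top of the
barrier at $\phi=0$, with $V(0)=0$ and $V''(0)=-1$. The false and true vacua are $\phi_-<0<\phi_+$, with
energy densities $V_->V_+$. We write $\phi[t]=(\phi,\dot\phi)$ for the Cauchy data at time $t$.

Just after the quench,
\begin{equation}
\phi[0]=(\phi_0,\pi_0)+\sqrt T\,\xi .
\end{equation}
The homogeneous part lies on an orbit in the false well with energy density $E_0$. We assume only that
$V_-<E_0<0$. The fluctuation $\xi=(\xi_\phi,\xi_\pi)$ is gaussian with weight $e^{-H_0[\xi]}$, where
\begin{equation}
H_0[\xi]=\frac12\int\!\frac{d^dk}{(2\pi)^d}\Big(1+\frac{k^2}{\Lambda^2}\Big)^{4}
\left[|\xi_\pi({\bf k})|^2+(k^2+m_H^2)|\xi_\phi({\bf k})|^2\right].
\end{equation}
This is the thermal spectrum of ref.~\cite{GH}, with the lattice replaced by a smooth cutoff. The values
of $\Lambda$ and $m_H>0$ are arbitrary and fixed.

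Fix a radius $R_*$, as large as we wish, and a tolerance $0<\eta<\phi_+$, as small as we wish. We say
that there is a {\it bubble} at time $t$ if
\begin{equation}
|\phi-\phi_+|+|\dot\phi|+|\nabla\phi|<\eta\quad\mbox{for all }|{\bf x}|\le R_* .
\label{bubble}
\end{equation}
The field must therefore have settled in the true vacuum; a passing excursion over the barrier does not
count. Let $p(t)$ be the probability of this event. A constant nucleation rate would give
$p\sim\Gamma t^{d+1}$, and we measure the rate by $p/t^{d+1}$. The {\it activation energy} $W(t)$ is the
infimum of $H_0[h]$ over all $h$ for which the data $(\phi_0,\pi_0)+h$ produce a bubble by time $t$. For a
field at rest in the false vacuum, energy conservation keeps $W(t)$ above a positive constant forever.

\smallskip
\noindent
{\it Theorem. There is a constant $b$ such that, for all large $t$,
\begin{equation}
W(t)\le\exp[-t^{1/b}].
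\label{thmW}
\end{equation}
Moreover, for every sufficiently small $T$ there is a time $t_1\le\ln^b(1/T)$ at which}
\begin{equation}
p(t_1)\ge\exp[-\ln^b(1/T)].
\label{thmp}
\end{equation}

The proof uses one large integer $J$, eventually of order $\ln(1/T)$, and the scales
\begin{equation}
\ell=J^2,\qquad\rho=J^{-20},\qquad\epsilon=J^{-K}.
\end{equation}
The letters $c$ and $C$ denote positive constants independent of $J$, and $O_*(X)$ denotes a quantity
bounded by $J^CX$. In the next two sections these exponents are also independent of $K$, which is then
fixed large enough to dominate them.

\medskip
\noindent
{\bf Focusing of the Oscillation.}
We use Whitham's modulation theory \cite{whitham}. The modulation equations are elliptic here, which
reflects the long-wavelength instability of the oscillation \cite{JMMP}. Solutions of such equations
that are uniform in the remote past were studied for unstable gases in ref.~\cite{TZ}. We need one that
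reaches the barrier.

{\it Homogeneous orbits.}
Let $q(\omega t;E)$ be the orbit of energy density $E\in(V_-,0)$ in the false well. The function
$q(\theta;E)$ is even and $2\pi$-periodic, and $\theta=0$ is the turning point far from the barrier. The
period is $P=2\pi/\omega$. The action is $n=\omega\langle q_\theta^2\rangle$, where brackets now denote
the average over $\theta$, and $dn/dE=1/\omega$.

The period is the integral of $[2(E-V)]^{-1/2}$ around the cut joining the turning points. Deform the
contour to $\phi=\varphi(\lambda)+i\lambda$, where $\varphi$ is the middle root of
$V'(\varphi)=\lambda^2V'''(\varphi)/6$. After a shift this cubic reads $z^3-(a+\lambda^2)z+a'=0$, so its
three roots stay real and distinct, and $\varphi(\lambda)$ is smooth, even and bounded. On the contour $V$
takes real values ${\cal V}(\lambda)$. Since $V'$ has only real zeros, ${\cal V}$ is monotone for
$\lambda>0$. It behaves as $\lambda^2/2$ near zero and grows as $\lambda^4$. Hence
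\begin{equation}
P(E)=\int_{-\infty}^{\infty}\frac{d\lambda}{\sqrt{2[{\cal V}(\lambda)-E]}} .
\label{period}
\end{equation}
It follows that $P=\ln(1/|E|)+O(1)$ and $c\le|E|P'(E)\le C$. The upper bound persists on the complex disc
of radius $|E|/2$ about $E$.

We label the orbits by $u\in(0,\infty)$ and define $g(u)$ through
\begin{equation}
u=\int_E^0\frac{dE'}{n^2},\qquad g=n^3\frac{d^2n}{dE^2}>0 .
\end{equation}
The separatrix is at $u=0$. By eq.~(\ref{period}), $g$ is comparable to $1/u$ for bounded $u$. For large
$u$ one has $n\sim1/u$. Thus $ug+u^2|g'|\le C$ for all $u$.

{\it The modulation.}
The flow depends on $t$ and one coordinate $x$. We parametrize the slow variables
$(\bar t,\bar x)=\epsilon(t,x)$ by a phase $s$ and a comoving label $y$:
\begin{equation}
d(\bar t\pm\bar x)=e^{\pm\chi}\Big(\frac{ds}{\omega}\pm\frac{dy}{n}\Big),\qquad
d\bar t^{\,2}-d\bar x^2=\frac{ds^2}{\omega^2}-\frac{dy^2}{n^2}.
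\label{coords}
\end{equation}
Here $\omega$ and $n$ are evaluated at $u(s,y)$, and $\chi$ is the local rapidity. The two forms are
closed when $\chi_y=u_s$ and $\chi_s=-gu_y$, which requires
\begin{equation}
u_{ss}+\big(g(u)u_y\big)_y=0 .
\label{mod}
\end{equation}
Let $u_0=u(E_0)$. We claim that eq.~(\ref{mod}) has a solution for $s<0$, even and $2\pi$-periodic in
$y$, which tends exponentially to $u_0$ as $s\to-\infty$ and satisfies
\begin{equation}
c\min(|s|,1)\le u\le C,\qquad u\le C|s|\ \mbox{ for }|y|\le\tfrac12 .
\label{barriers}
\end{equation}

Take a smooth, even, periodic $u_*(y)\ge0$ with mean $u_0$ that vanishes for $|y|\le1$. For small
$\kappa>0$ prescribe $u=\kappa+(1-\kappa/u_0)u_*$ at $s=0$ and $u=u_0$ at $s=-1/\kappa$. The equation is
uniformly elliptic on the range of these data, so there is a smooth solution with values in that range
\cite{GT}. A comparison principle holds. Indeed, if $u_1$ is a subsolution and $u_2$ a supersolution,
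Kato's inequality shows that $\int(u_1-u_2)_+dy$ is convex in $s$. In particular the solution is unique,
and so even.

The mean of $u$ over $y$ is linear in $s$, and therefore equals $u_0$. The function
$I(s)=\int(u-u_0)^2dy$ obeys
\begin{equation}
I''=2\int(u_s^2+gu_y^2)\,dy\ge cI ,
\end{equation}
so $I\le Ce^{-c|s|}$ uniformly in $\kappa$. By convexity, $\int_{s-1}^sI''\le I(s+1)$. Hence there is a
circle $s=s_*\in[-C,-1]$ on which $\int u_y^2dy$ is so small that $u\ge u_0/2$. Comparison with the exact
solutions $u_0s/2s_*$ and $u_0/2$, on the two sides of this circle, gives the lower bound in
eq.~(\ref{barriers}).

For the last bound put $\varsigma=\kappa-s$ and $\bar u=A\varsigma(1-\varsigma)(1-y^2)^{-2}$, on
$\varsigma\le1/2$, $|y|<1$. Then $\bar u_{ss}=-2A(1-y^2)^{-2}$. The bound on $ug+u^2|g'|$ gives
$(g(\bar u)\bar u_y)_y\le C(1-y^2)^{-2}$, with $C$ independent of $A$. For large $A$, $\bar u$ is a
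supersolution that dominates $u$ on the boundary, so $u\le\bar u$. Interior estimates now let us take
$\kappa\to0$ along a subsequence, which proves the claim.

Near a point with $|y|\le1/3$ and small $|s|=\varsigma$, rescale $u$ and $s$ by $\varsigma$, and $y$ by
$\sqrt\varsigma$. By eq.~(\ref{barriers}) the rescaled equation is uniformly elliptic, with uniformly
analytic coefficients. Bounded solutions of such equations are analytic in the interior, with uniform
bounds \cite{GT,morrey}. For $s\le-c$ no rescaling is needed. We work on the nested domains
\begin{equation}
\Omega_j=\{s<-(1+j/J)\rho-\zeta(y)\},\qquad 0\le j\le J,
\end{equation}
where $\zeta\ge0$ is a small, fixed, smooth periodic function, zero for $|y|\le1/8$ and positive for
$1/4\le|y|\le\pi$. We set $\chi=0$ at $y=0$. Then $\chi$ is odd, periodic and bounded on $\Omega_0$, and
it decays exponentially.

Call a function $a$ {\it regular} if $|\partial^\nu a|\le J^{C(1+|\nu|)}$ for $|\nu|\le2J^2$. By Cauchy's
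estimates $u$, $\chi$, $\omega^{\pm1}$, $n^{\pm1}$ and $(P')^{\pm1}$ are regular within a distance
$\rho/2$ of $\Omega_0$. So is $q$, because Gronwall's inequality over one period, $P=O(\ln J)$, costs only
$J^C$. Regular cutoffs between $\Omega_j$ and $\Omega_{j+1}$ are obtained by convolving a step function
with $2J^2$ mollifiers of width $\rho^2$.

{\it Corrections.}
For $\phi=U(S/\epsilon,s,y)$, with $U$ periodic in $\theta$ and $S=S(s,y)$, the residual ${\cal N}[\phi]$
is the value at $\theta=S/\epsilon$ of
\begin{equation}
r=D\cdot DU+V'(U),\qquad D=\bar\nabla S\,\partial_\theta+\epsilon\bar\nabla .
\end{equation}
Here $\bar\nabla$ and the dot refer to the metric (\ref{coords}). Integration by parts in $\theta$ gives
the exact identity
\begin{equation}
\langle rU_\theta\rangle=\epsilon\,\bar\nabla\cdot\langle U_\theta DU\rangle .
\label{action}
\end{equation}
For $(S,U)=(s,q)$ the current on the right is $(n/\omega)\bar\nabla s$, whose divergence vanishes.

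We reduce $r$ by two kinds of correction. A change of $U$ alone acts on $r$, to leading order, through
${\cal H}=\omega^2\partial_\theta^2+V''(q)$. The change
\begin{equation}
\delta S=\sigma,\qquad\delta U=\omega\sigma_s\,\partial_\omega q
\label{phase}
\end{equation}
moves along the family of orbits, and so leaves $r$ unchanged to leading order. It changes the divergence
in eq.~(\ref{action}) by
\begin{equation}
{\cal D}\sigma=-\omega n\left[\Big(\frac\omega n\Big|\frac{dn}{d\omega}\Big|\sigma_s\Big)_s
+\Big(\frac{n^2}{\omega^2}\sigma_y\Big)_y\right],
\end{equation}
where we used $dn/d\omega<0$.

Both operators have inverses of size $J^C$. For ${\cal H}$ we work on functions orthogonal to $q_\theta$
and use variation of constants, with the solutions $\partial_t[q(\omega t;E)]$ and
$\partial_E[q(\omega t;E)]$. Their Wronskian is one. Over a period the second changes by $-P'$ times the
first, and $P'\ge c$, so a multiple of it restores periodicity.

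For ${\cal D}$ we extend the coefficients to the whole cylinder, keeping them regular and between
$J^{-C}$ and $J^C$. We use the norm $\|e^{-\gamma s}\nabla\sigma\|_{L^2}$, which bounds
$\gamma\|e^{-\gamma s}\sigma\|_{L^2}$ by Hardy's inequality. Let $\bar\sigma(s)$ be the mean over $y$, and
test ${\cal D}\sigma/\omega n$ against
\begin{equation}
e^{-2\gamma s}(\sigma-\bar\sigma)-\int_s^\infty e^{-2\gamma s'}\bar\sigma'(s')\,ds' .
\end{equation}
The gradient of this function is $e^{-2\gamma s}[\nabla\sigma-2\gamma(\sigma-\bar\sigma)\nabla s]$. By
Wirtinger's inequality the resulting form is coercive if $\gamma$ is a high enough power of $1/J$. The
Lax--Milgram theorem gives the inverse, and differentiating the equation bounds it from weighted $H^2$ to
weighted $H^4$ by $J^C$.

As in Neishtadt's averaging method \cite{neishtadt}, we now apply many corrections with uniform bounds.
On $\Omega_j$ times the $\theta$-circle let
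\begin{equation}
\|f\|=\sum_{|\nu|\le m}\frac{\mu^{|\nu|}}{\nu!}\|e^{-\gamma s}\partial^\nu f\|_{H^2},\qquad m\le J^2 .
\end{equation}
By Leibniz's rule this is an algebra norm, uniformly in $m$. Take $\mu$ to be a high power of $1/J$.
Multiplication by a regular function then costs $J^C$. A derivative costs $J^C$ and lowers $m$ by one. The
two inverses also cost $J^C$. To see this, commute $\partial^\nu$ with ${\cal D}$, or with ${\cal H}$ plus
the projector on $q_\theta$. The commutators sum to at most $\mu J^C$ times the norm being estimated, and
are absorbed.

We start from $(s,q)$, where $r=O_*(\epsilon)$ and $\langle rq_\theta\rangle=0$. Subtracting
${\cal H}^{-1}r$ from $U$ gives $r=O_*(\epsilon^2)$. Suppose that at some stage
$\|S-s\|+\|U-q\|\le\epsilon^{3/4}$ and $\varrho\equiv\|r\|\le\epsilon^{7/4}$ on $\Omega_j$. We take two
steps.

(a) Solve $\epsilon{\cal D}\sigma=-\langle rU_\theta\rangle$, with the source multiplied by a cutoff equal
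to one on $\Omega_{j+1}$, and make the change (\ref{phase}). Its size is $O_*(\varrho/\epsilon)$. The
leading-order linearizations above have relative error $O_*(\epsilon^{3/4})$. On $\Omega_{j+1}$ we
therefore have $r=O_*(\epsilon^{-1/4}\varrho)$ and, by eq.~(\ref{action}),
$\langle rU_\theta\rangle=O_*(\epsilon^{3/4}\varrho)$. Hence
$\langle rq_\theta\rangle=O_*(\epsilon^{1/2}\varrho)$.

(b) Remove the part of $r$ orthogonal to $q_\theta$ with ${\cal H}^{-1}$. This leaves
$r=O_*(\epsilon^{1/2}\varrho)$, which is below $\varrho/2$ if $K$ is large.

The changes of $S$ and $U$ sum to $O_*(\epsilon)$, so the hypotheses persist. Each round lowers $m$ by a
fixed amount. After $J$ rounds we obtain $\Phi_1=U(S/\epsilon,s,y)$ on $\Omega_J$, with
${\cal N}[\Phi_1]=O_*(2^{-J})$. Here and below, such bounds include any fixed number of derivatives that
we need.

{\it Return to $(t,x)$.}
Place the origin at a point with $y=0$, $s=-3\rho+O(\epsilon)$ and $S/\epsilon\in2\pi\mathbb Z$. Light
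rays obey $|dy/ds|=n/\omega\le C\ln(2+1/|s|)$. For small $\zeta$, the region between the two past rays
from $(t,x)=(\ell,0)$ therefore lies in $\Omega_J$, with $y$ now unwrapped. Each of its points is labeled
by the places where its two light rays meet the axis $y=0$. So eq.~(\ref{coords}) maps the region
one-to-one onto the wedge $|x|\le\ell-t$.

At $t\approx-\epsilon^{-2}$ we have $|s|\ge c/\epsilon$, and $\Phi_1$ agrees up to $O_*(2^{-J})$ with a
homogeneous orbit of energy $E_0$. We choose $t_*=\epsilon^{-2}+O(1)$ so that this orbit passes through
$(\phi_0,\pi_0)$ at $t=-t_*$.

Let $q_1(t)$ be the orbit that belongs to the origin, and $\omega_1$ its frequency. By
eq.~(\ref{barriers}) its energy is of order $-\rho$. Consider $S/\epsilon-\omega_1t$, $s$ and $y$ as
functions of $t$ and $\epsilon^{1/3}x$, for $|t|,|x|\le2\ell$. Their variations are $O_*(\epsilon)$, and
their derivatives of order $|\nu|\ge1$ are at most $\epsilon^{1/3}J^{C|\nu|}$. The chain rule gives, for
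large $K$,
\begin{equation}
|\partial_t^k\partial_x^i(\Phi_1-q_1)|\le(J^C\epsilon^{1/3})^{1+i}\le\rho^{1+i},
\qquad k\le10,\quad i\le J+10 .
\label{flat}
\end{equation}

\medskip
\noindent
{\bf Crossing the Barrier.}
The oscillation now lacks an energy density of order $\rho$. We supply it by slightly bending the last
few swings in space.

{\it Reaching the top.}
Let $\psi(t)$ be the even separatrix orbit in the false well, which decays as $e^{-|t|}$. From now on
$P=\ln(1/\rho)+O(1)$ is the period of $q_1$. Gronwall's inequality gives $|q_1-\psi|\le C\rho e^{|t|}$ for
$|t|\le P/2$.

Let $\hat\Phi$ be the Taylor polynomial of $\Phi_1$ of degree $J$ in $x$, with $\hat\Phi-q_1$ smoothly cut
off beyond $|t|=\ell$. By eq.~(\ref{flat}) it agrees with $\Phi_1$ up to $O_*(2^{-J})$ for $|t|\le\ell$,
$|x|\le2\ell$. Let $\beta(t)$ rise smoothly from 0 to 1 on $[-1,1]$, and put
\begin{equation}
\Psi=(1-\beta)\hat\Phi+\beta\psi,\qquad
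{\cal R}(w)={\cal N}[\Psi+w]-(1-\beta){\cal N}[\hat\Phi].
\end{equation}
For polynomials $f=\sum_if_i(t)x^i$ we use the algebra norms
\begin{equation}
|f|_a=\sum_ia^i\max_{k\le8}\sup_te^{|t|/4}|\partial_t^kf_i|,\qquad3\ell\le a\le4\ell .
\end{equation}
They satisfy $|\partial_x^2f|_{a-J}\le2J^{-2}|f|_a$ and $|\partial_x^{-2}f|_a\le a^2|f|_a$, where
$\partial_x^{-1}$ is integration from $x=0$. The residual ${\cal R}(0)$ is supported in $|t|\le1$, and
$|{\cal R}(0)|_{4\ell}\le C\rho$. If $|w|_a\le\rho^{1/2}$ then, as a multiplier in these norms,
\begin{equation}
V''(\Psi+w)=-1+\sum_{j\le0}Y_j+O(\rho^{1/2}),\qquad Y_j=1+V''(\psi_j)=O(e^{-|t-jP|}),
\label{bumps}
\end{equation}
where $\psi_j(t)=\psi(t-jP)$.

We invert the linearized equation one swing at a time. Consider $A_j=\partial_t^2-1+Y_j$ on functions that
decay as $e^{-3|t-jP|/4}$. It is a compact perturbation of the invertible operator $\partial_t^2-1$, and
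its kernel is spanned by $\dot\psi_j$. It thus has a bounded inverse on the functions orthogonal to
$\dot\psi_j$. Given $f$, let $v=(\partial_t^2-1)^{-1}f$ and split $Y_jv=c_j(x)\dot\psi_j+f_j^\perp$, with
$f_j^\perp$ orthogonal to $\dot\psi_j$. Define
\begin{equation}
w_j=\dot\psi_j\,\partial_x^{-2}c_j-A_j^{-1}f_j^\perp,\qquad Gf=v+\sum_{j\le0}w_j .
\end{equation}
The first term of $w_j$ is the bending of the $j$th swing. Direct substitution gives
\begin{equation}
\Big(\partial_t^2-\partial_x^2-1+\sum_iY_i\Big)Gf-f
=-\partial_x^2\Big(v-\sum_jA_j^{-1}f_j^\perp\Big)+\sum_{i\ne j}Y_iw_j .
\label{G}
\end{equation}
The coefficients of $Y_jv$, and hence of $w_j$, carry the factor $e^{-|j|P/4-3|t-jP|/4}$. After
multiplication by $e^{|t|/4}$ this is at most $e^{-|t-jP|/2}$, which is summable over $j$. Also
$\sum_{i\ne j}e^{-|t-iP|-|t-jP|/2}\le Ce^{-P/2}\le C\rho^{1/2}$. So $|Gf|_a\le C\ell^2|f|_a$, and the
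right side of eq.~(\ref{G}) has norm at most $C(J^{-2}+\ell^2\rho^{1/2})|f|_a$ at radius $a-J$. The
remainder in eq.~(\ref{bumps}), acting on $Gf$, obeys the same bound.

Each step $w\to w-G{\cal R}(w)$ therefore at least halves the residual and lowers $a$ by $J$. Throughout,
$|w|_a\le C\ell^2\rho\le\rho^{1/2}$. After $J$ steps $\Phi_2=\Psi+w$ solves the field equation up to
$O_*(2^{-J})$ for $|t|\le\ell$, $|x|\le2\ell$. Since $w$ decays as $e^{-|t|/4}$ and $\ell\gg J$, $\Phi_2$
agrees to the same accuracy with $\Phi_1$ near $t=-\ell/2$, and with $\phi=0$ near $t=\ell/4$.

{\it Rolling down.}
We continue with a Lorentz-invariant solution, of the kind that describes a growing bubble
\cite{coleman}. Let $\Phi_3=F(\varsigma)$, with $\varsigma=(t-\ell/4)^2-x^2$ and
\begin{equation}
F'(\varsigma)=-\frac14\int_0^1V'\big(F(\lambda\varsigma)\big)\,d\lambda,\qquad F(0)=2^{-J}.
\label{F}
\end{equation}
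This is an exact solution of eq.~(\ref{eom}). For $\varsigma<0$ it describes damped motion in the
potential $-V$, near its minimum at zero. So $F$ and, by eq.~(\ref{F}), its derivatives are $O(2^{-J})$
for $\varsigma\le1$.

For $\varsigma=\tau^2>0$ the function $f(\tau)=F(\tau^2)$ obeys $f''+f'/\tau+V'(f)=0$. Its depth below the
barrier, $\Delta=-f'^2/2-V(f)$, is positive and grows at the rate $f'^2/\tau$. Thus $f$ stays in the true
well, with $f\ge c\sqrt\Delta$. While $f$ is small, $-V'(f)\ge f/2$ and so
$f\ge2^{-J}I_0(\tau/\sqrt2)$. It therefore reaches a fixed size at some $\tau\le CJ$, and the
Cauchy--Schwarz inequality gives $\Delta\ge c/J^2$ from then on.

Now multiply the equation by $f-\phi_+$ and integrate over $[\tau,2\tau]$:
\begin{equation}
\int f'^2\ge\int(f-\phi_+)V'(f)-C\ge c\sqrt{\Delta(\tau)}\int[V(f)-V_+]-C .
\end{equation}
Fix $\eta'>0$. As long as $f'^2/2+V(f)-V_+\ge\eta'$, this implies
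\begin{equation}
\Delta(2\tau)\ge\Delta(\tau)+c\eta'\sqrt{\Delta(\tau)}-C/\tau .
\end{equation}
Once $\tau$ exceeds a large multiple of $J$, the last term is at most half the preceding one. Then
$\log_2\ln J$ doublings of $\tau$ raise $\Delta$ to a constant, and each further doubling adds a constant.
So the energy is within $\eta'$ of $V_+$ for all $\tau\ge CJ\ln J$. At $t=\ell/2$ and $|x|\le\ell/8$ we
have $\tau\ge J^2/5$. For small $\eta'$, $\Phi_3$ satisfies the inequality in eq.~(\ref{bubble}) there
with tolerance $\eta/2$.

We join $\Phi_1$, $\Phi_2$ and $\Phi_3$ by cutoffs in time at $t=-\ell/2$ and $t=\ell/4$, and shift the
time $-t_*$ to zero. Let $t_1=t_*+\ell/2$ and $R=t_*+\ell$. We have obtained a smooth, bounded function
$\Phi(t,x)$ on the cone ${\cal K}=\{0\le t\le t_1,\ |{\bf x}|\le R-t\}$. It has a bubble at time $t_1$,
its derivatives up to fourth order are $O_*(1)$, and in $C^3$
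\begin{equation}
{\cal N}[\Phi]=O_*(2^{-J}),\qquad\Phi[0]-(\phi_0,\pi_0)=O_*(2^{-J}).
\label{approx}
\end{equation}
We now fix $K$, so that $R$ too is $O_*(1)$.

\medskip
\noindent
{\bf Control of the Resonances.}
The background $\Phi$ is unstable, and the errors in eq.~(\ref{approx}) could grow by a factor
$e^{cR}\gg2^J$. This is why modulation theory is usually justified only for short times or in the
hyperbolic case \cite{validity}. We are free, however, to adjust the initial data. We combine a multiplier
inequality in the style of H\"ormander \cite{hormander} with the duality argument of control theory
\cite{lions}. The key fact is that $Q=V''(\Phi)$ does not depend on the transverse coordinate $z$.

Let $L=\partial_t^2-\nabla^2+Q$. In this section $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2({\cal K})$
for functions, and $\|\cdot\|$ refers to $H^1\times L^2$ for Cauchy data. Let $v$ be the advanced solution
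for a smooth source $Lv$ supported inside ${\cal K}$. It vanishes near the top and the sides of
${\cal K}$. The operator $Z=z\partial_z+\frac12$ is antisymmetric and commutes with every term of $L$
except $\partial_z^2$. Integration by parts gives
\begin{equation}
\|\partial_zv\|^2=(Lv,Zv)+\int_{t=0}\dot v\,Zv\,d^dx .
\end{equation}
The potential has dropped out. By Poincar\'e's inequality $\|v\|+\|Zv\|\le CR\|\partial_zv\|$, so
\begin{equation}
\|v\|\le CR^2\big(\|Lv\|+\|v[0]\|\big).
\label{mult}
\end{equation}

Only finitely many modes of $v[0]$ matter. Enclose ${\cal K}$ in a periodic box of side $4R$, and let
$\Pi$ project on wave numbers $|{\bf k}|\le k_*$. The energy estimate for
$(\partial_t^2-\nabla^2+1)v=Lv+(1-Q)v$ gives $\|\nabla v\|\le J^C(\|Lv\|+\|v\|)$. The same estimate for
$(1-\Pi)v$ then gives
\begin{equation}
\|(1-\Pi)v[0]\|\le J^C\big(\|Lv\|+k_*^{-1}\|v\|\big).
\end{equation}
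If $k_*$ is a high enough power of $J$, the last term is absorbed in eq.~(\ref{mult}), and
\begin{equation}
\|v\|\le J^C\big(\|Lv\|+\|\Pi v[0]\|\big).
\label{obs}
\end{equation}

Now let $f$ be a source. By eq.~(\ref{obs}), $(f,v)$ is a linear functional of the pair $(Lv,\Pi v[0])$,
of norm $O_*(\|f\|)$. The Riesz theorem provides $\tilde w\in L^2({\cal K})$ and $h=(h_\phi,h_\pi)$ in the
range of $\Pi$, both linear in $f$ and of size $O_*(\|f\|)$, such that
\begin{equation}
(\tilde w,Lv)=(f,v)+\int_{t=0}(h_\pi v-h_\phi\dot v)\,d^dx .
\end{equation}
By Green's identity, the solution of $Lw=f$ with $w[0]=h$ satisfies the same relation. Since $Lv$ is an
arbitrary test function, $w=\tilde w$. {\it With these initial data the response to $f$ does not grow
exponentially.} We write the equation as $(\partial_t^2-\nabla^2+1)w=f+(1-Q)w$ and apply the energy
estimate in ${\cal K}$ three times, gaining one derivative each time. The result is
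\begin{equation}
\sup_t\|w[t]\|_{H^3\times H^2}\le J^C\sup_t\|f\|_{H^3},
\label{inverse}
\end{equation}
with norms taken on the slices of ${\cal K}$. We multiply $h$ by a fixed cutoff that equals one for
$|{\bf x}|\le R$ and vanishes for $|{\bf x}|\ge2R$. This changes nothing in ${\cal K}$. The resulting data
lie in a space ${\cal X}$ of dimension $O_*(1)$, and $H_0[h]^{1/2}=O_*(\|f\|)$.

We return to the full equation, and allow for an additional perturbation $h'$ that we do not control.
Suppose that its $H^3\times H^2$ norm on $|{\bf x}|\le R$ is at most $\varrho$, with
$2^{-J}\le\varrho\le e^{-J/4}$. Write $\phi=\Phi+w_0+w$, where $w_0$ is the free wave of unit mass with
data $(\phi_0,\pi_0)+h'-\Phi[0]$. Eq.~(\ref{eom}) becomes
\begin{equation}
Lw=-{\cal N}[\Phi]+(1-Q)w_0-M(w_0+w),
\end{equation}
where $M(w)=V'(\Phi+w)-V'(\Phi)-Qw$ has only quadratic and cubic terms. The space $H^3$ is an algebra for
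$d\le3$, and $\varrho$ is smaller than any power of $1/J$. Solving with the inverse (\ref{inverse})
therefore defines a contraction on a ball of radius $O_*(\varrho)$. Its fixed point yields
$h\in{\cal X}$, depending continuously on $h'$, such that the exact solution with data
$(\phi_0,\pi_0)+h'+h$ satisfies
\begin{equation}
H_0[h]^{1/2}+\|\phi-\Phi\|_{C^1({\cal K})}=O_*(\varrho).
\label{shadow}
\end{equation}
This solution has a bubble at time $t_1$. By Gronwall's inequality it still has one if $h$ is changed by
at most $\exp[-J^C]$ in the norm $H_0^{1/2}$, for a suitable $C$.

\medskip
\noindent
{\bf Resonant Nucleation.}
We can now prove the theorem. With $h'=0$ and $\varrho=2^{-J}$, eq.~(\ref{shadow}) gives
$W(t_1)\le J^C4^{-J}$, where $t_1\le2J^{2K}$. Since $W$ is nonincreasing, eq.~(\ref{thmW}) follows.

For the probability take $J=\lceil\ln(1/T)\rceil$. Decompose $\xi=\xi_1+\xi_2$, where $\xi_1$ is the
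$H_0$-orthogonal projection on ${\cal X}$. The two parts are independent, and $\xi_1$ is a standard
gaussian vector for the norm $(2H_0)^{1/2}$. The mean square of the $H^3\times H^2$ norm of $\xi_2$ on
$|{\bf x}|\le R$ is at most that of $\xi$, which is $CR^d$. So with probability above $1/2$ we may apply
eq.~(\ref{shadow}) with $h'=\sqrt T\xi_2$ and $\varrho=\sqrt TR^d$.

For each such $\xi_2$, a bubble forms whenever $\xi_1$ lies in a ball of radius $\exp[-J^C]$ about
$h/\sqrt T$. Both the distance of this ball from the origin and the dimension of ${\cal X}$ are $O_*(1)$.
Its gaussian measure is thus at least $\exp[-J^{C'}]$. Integrating over $\xi_2$ proves eq.~(\ref{thmp}),
and with it eq.~(\ref{law}). The proof in fact gives bubbles of radius $\frac18\ln^2(1/T)$, while the
critical radius does not depend on $T$.

The form of eq.~(\ref{thmW}) is optimal up to the value of $b$. Gronwall's inequality about the
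homogeneous orbit shows that a perturbation grows at most as $e^{Ct}$, so $W(t)\ge e^{-Ct}$ for large $t$.
The time at which the activation energy falls to $T$ therefore lies between $c\ln(1/T)$ and $\ln^b(1/T)$.

Gleiser and Howell asked what becomes of RN when the quench is slow. Let the coefficients of $V$ vary
smoothly during any fixed time $\tau_{\rm quench}$. We extend $\Phi$ backward through that interval by the
exact homogeneous solution. The preceding section allows $Q$ to depend on time, so it applies unchanged.
The theorem thus holds for every quench that leaves a nonzero oscillation in the false well. At low
temperature neither the amplitude, nor the size of the critical bubble, nor the speed of the quench sets
a threshold beyond which the Arrhenius law returns.

These results do not conflict with the simulations. Our limit holds $V$ and the amplitude fixed as
$T\to0$. In the lattice runs of refs.~\cite{GH,GRT} the amplitude is set by $\langle\phi^2\rangle$, which
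vanishes with $T$ at fixed lattice spacing, and that limit is not covered here. We have not estimated $b$,
or how small $T$ must be, and for a weak oscillation the required temperature may be extremely low.
Finally, eq.~(\ref{law}) is a lower bound from one decay channel. It does not determine the fitted
exponents, or the time at which the transition completes.

Does a power law with a fixed exponent hold at every amplitude? Does the activation energy also vanish in
$d=1$, where there is no transverse direction? How much damping, for instance from cosmic expansion, is
needed to restore a threshold? These questions remain open.

\end{document}
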